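# A short proof of the phase diagram and the spectral gap for the Kuramoto–Daido model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mun and Rosenzweig classified the phase transition of the mean-field model on the circle with interaction $\cos\theta+m\cos2\theta$. They also proved a spectral gap at the ordered state for coupling $K>1$ and $0<m\le1.590\times10^{-4}$. We give short, self-contained proofs of both theorems. The phase diagram follows from integration by parts and the inequality $\tanh s<s$. The gap follows from the monotonicity of two ratios of power series. The argument is not perturbative: it gives the gap, and uniqueness of the minimizer up to rotation, for all $K>1$ and all $m>0$.

## 1. Introduction

### The model and the results

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, $K>0$ and $W(\theta)=\cos\theta+m\cos2\theta$. Integrals are over $\mathbb T$ with respect to $d\theta$. The Kuramoto–Daido equation
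$$\partial_tp=\tfrac12p''-K\,(p\,W'*p)'$$
is the gradient flow of $F/2$ on probability densities, where
$$F(p)=\int p\log(2\pi p)-K|\hat p_1|^2-Km|\hat p_2|^2,\qquad \hat p_n=\int e^{in\theta}p .$$
"Minimizer" always means global minimizer.

For $m\ge0$, the *critical strength* $K_c$ is the number such that the uniform density is the only minimizer for $K<K_c$, is a minimizer at $K_c$, and is not a minimizer for $K>K_c$. The transition is *continuous* if the uniform density is the only minimizer at $K_c$ and minimizers converge to it in $L^1$ as $K\downarrow K_c$. Otherwise it is *discontinuous*.

**Theorem A.** *There is $m_*\in(1,2)$ such that:*

1. *for $0\le m\le\frac12$, $K_c=1$ and the transition is continuous;*
2. *for $\frac12<m\le1$, $K_c<1$ and the transition is discontinuous;*
3. *for $1<m<m_*$, $K_c<1/m$ and the transition is discontinuous;*
4. *for $m=m_*$, $K_c=1/m$ and the transition is discontinuous;*
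5. *for $m>m_*$, $K_c=1/m$ and the transition is continuous.*

To state the second theorem, put
$$Z(a,b)=\frac1{2\pi}\int e^{a\cos\theta+b\cos2\theta},\qquad q_{a,b}=\frac{e^{a\cos\theta+b\cos2\theta}}{2\pi Z(a,b)}.$$
Write $\langle f\rangle=\int fq_{a,b}$ and
$$r_n=\langle\cos n\theta\rangle,\qquad c_{ij}=\langle\cos i\theta\cos j\theta\rangle-r_ir_j .$$
These are functions of $(a,b)$. The density $q_{a,b}$ is stationary when the self-consistency equations hold:
$$a=2Kr_1,\qquad b=2Kmr_2.\tag{1}$$

The linearization at a stationary density $q$, and the associated quadratic form, are
$$L_qu=\tfrac12u''-K\,(q\,W'*u+u\,W'*q)',\qquad D(u)=\frac12\int\frac{u^2}q-K\int u\,W*u .$$
Let $L^2_0$ and $H^1_0$ be the mean-zero subspaces of $L^2(\mathbb T)$ and $H^1(\mathbb T)$, and set $\|u\|_{1/q}^2=\int u^2/q$. Let $H^{-1}_{1/q}$ be the dual of $H^1_0$ equipped with the norm $(\int f'^2q)^{1/2}$. Explicitly,
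$$\|u\|_{-1}^2=\min_{U'=u}\int\frac{U^2}q,$$
and the minimum is attained at the primitive with $\int U/q=0$. Let $C$ be the best constant in the Poincaré inequality $\|u\|_{-1}\le C\|u\|_{1/q}$ on $L^2_0$.

**Theorem B.**

(i) *For every $m\in\mathbb R$ and every stationary density $q$, the operator $L_q$ with domain $H^1_0$ is self-adjoint on $H^{-1}_{1/q}$. It has compact resolvent, and hence pure point spectrum.*

(ii) *Let $K>1$ and $m>0$. Then (1) has exactly one solution with $a,b>0$. The minimizers of $F$ are the rotations of $q=q_{a,b}$.*

(iii) *For this $q$, the number*
$$\lambda=\max\Big\{K\Big(c_{11}+mc_{22}+\sqrt{(c_{11}-mc_{22})^2+4mc_{12}^2}\,\Big),\ \ K(1-r_2)+Km(1-r_4)-1\Big\}$$
*lies in $(0,1)$, and $C_1=(1-\lambda)/2$ is the largest constant such that*
$$D(u)\ge C_1\min_{s\in\mathbb R}\|u-sq'\|_{1/q}^2\qquad\text{for all }u\in L^2_0.\tag{2}$$
*The spectrum of $L_q$ lies in $(-\infty,0]$, its kernel is spanned by $q'$, and $\operatorname{gap}(L_q)\ge C_1/C^2$.*

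### Previous work

For $m=0$, the spectral gap is due to Bertini, Giacomin and Pakdaman [BGP], whose $H^{-1}_{1/q}$ framework we use. Lucia and Vukadinovic [LV] classified the stationary states for $m\le1/4$. For $m\le1/2$, they also showed that the reduced free energy (the function $G$ of Section 5) has positive definite Hessian at its critical points with $a,b>0$. We quote their results as they are stated in [MR1].

Theorem A is [MR1, Theorem 1.3]. The proof there uses the Hessian theorem of [LV], the Poincaré–Hopf formula, the classification for $m=0$, a criterion of Chayes and Panferov [CP], and a local quartic analysis to treat $m=m_*$. Later, Mun and Rosenzweig [MR2] deduced a general criterion from the sharp Lebedev–Milin inequality. That criterion gives part 1 of Theorem A.

Theorem B(i), and the spectral conclusions of B(iii) for $m\le1.590\times10^{-4}$, form [MR1, Theorem 1.4]. The constant there is a particular constant for which (2) holds [MR1, Proposition 4.4], so our bound is at least as strong. That proof uses a five-part orthogonal decomposition and a constrained minimization to reach a determinant inequality. This inequality is then proved by a long perturbation argument in $m$, based on Turán inequalities and on the Bessel inequalities of [LV]. The gap for larger $m$ is posed as an open problem in [MR1], and [MR2] describes the nonperturbative regime as a subject of ongoing research.

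In [MR1], too, $H^{-1}_{1/q}$ is defined as the dual space, but the formula displayed for its norm uses the primitive with $\int U=0$. That gives an equivalent norm which is at least as large as ours. Our gap bound therefore also holds if $C$ is computed from that formula.

### What is new

The proofs use no result from any of the papers above, and no sharp entropy inequality.

- For Theorem A, one elementary lemma (Lemma 2) replaces the Hessian theorem, the index theory and the local analysis at $m_*$.
- For Theorem B, one monotonicity lemma (Lemma 3) replaces all the Bessel inequalities and perturbative estimates.
- The restriction on $m$ disappears, and the constant in (2) is optimal. To our knowledge, the gap for $m>1.590\times10^{-4}$ and the uniqueness for all $m>0$ are new.

Besides calculus and linear algebra, we use only Jensen's inequality and the standard correspondence between closed forms and self-adjoint operators.

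## 2. Reduction to two parameters

In this section and the next, $m\ge0$. Write $e^{a\cos\theta}=\sum_{n\in\mathbb Z}I_n(a)e^{in\theta}$. Expanding the exponential shows that $I_n(a)=I_{-n}(a)>0$ for $a>0$. Since $Zr_n=\sum_kI_{n-2k}(a)I_k(b)$, for $a,b\ge0$ we have
$$r_n\ge0,\qquad r_n>0\ \text{ if }a>0,\qquad r_{2n}>0\ \text{ if }b>0.\tag{3}$$

Integration by parts gives $\langle f'\rangle=\langle f\cdot(a\sin\theta+2b\sin2\theta)\rangle$. With $f=\sin\theta$ and $f=\sin2\theta$, this yields two standard identities, also used in [MR1]:
$$2r_1=a(1-r_2)+2b(r_1-r_3),\tag{4}$$
$$4r_2=a(r_1-r_3)+2b(1-r_4).\tag{5}$$

The following lemma is the usual mean-field duality. Put
$$\Phi(x,y)=Kx^2+Kmy^2-\log Z(2Kx,2Kmy).$$

**Lemma 1.** *We have $\min F=\min_{[0,1]^2}\Phi$. The minimizers of $F$ are exactly the rotations of the densities $q_{a,b}$, where $(a,b)=(2Kx,2Kmy)$ and $(x,y)$ minimizes $\Phi$ on $[0,1]^2$. Every such $(a,b)$ solves (1).*

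*Proof.* Given $p$, rotate it so that $\hat p_1=x$ and $\hat p_2=ye^{i\gamma}$ with $x,y\in[0,1]$. Let $(a,b)=(2Kx,2Kmy)$ and $V=a\cos\theta+b\cos(2\theta-\gamma)$. Then $\int Vp=2Kx^2+2Kmy^2$. By Jensen's inequality,
$$F(p)=Kx^2+Kmy^2+\int p\log(2\pi pe^{-V})\ \ge\ Kx^2+Kmy^2-\log\frac1{2\pi}\int e^V,$$
with equality only if $p\propto e^V$. Moreover,
$$\frac1{2\pi}\int e^V=\sum_nI_{2n}(a)I_n(b)\cos n\gamma\le Z(a,b),$$
with equality only if $ab=0$ or $e^{i\gamma}=1$. Hence $F(p)\ge\Phi(x,y)$, and equality forces $p$ to be a rotation of $q_{a,b}$.

Conversely, for any $(x,y)\in[0,1]^2$, the entropy term of $F(q_{a,b})$ is $ar_1+br_2-\log Z$. Therefore
$$F(q_{a,b})=\Phi(x,y)-K(x-r_1)^2-Km(y-r_2)^2 .$$
These two facts give all the assertions. ∎

## 3. Proof of Theorem A

**Lemma 2.** *Suppose $Km\le1$, and let $(a,b)\ne(0,0)$ solve (1) with $a,b\ge0$. Then*
$$a>0\qquad\text{and}\qquad 1/K<1+r_2<2 .$$
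*If in addition $m\le\frac12$, then $K>1$.*

*Proof.* If $a=0$, then $b>0$, so $r_2,r_4>0$. Equations (1) and (5) then give $1=Km(1-r_4)<1$. Hence $a>0$.

Put $t=\cos\theta$. Averaging over the shift $\theta\mapsto\theta+\pi$ gives
$$r_1=\langle t\tanh(at)\rangle<a\langle t^2\rangle=Kr_1(1+r_2),$$
which is the second claim. Finally, (1) and (4) give
$$1-\frac1K=(1-2m)\,r_2+2m\,\frac{r_2r_3}{r_1}.$$
By (3), the right side is positive when $m\le\frac12$. ∎

Let $\mu(K,m)=\min F\le0$. The uniform density is a minimizer exactly when $\mu=0$. By Lemma 1 and compactness, $\mu$ is continuous. Likewise, if $(K_n,m_n)\to(K,m)$, then any sequence of corresponding minimizers has a subsequence converging uniformly to a minimizer at $(K,m)$.

**The critical strength.** The function $\mu$ is nonincreasing in $K$, and it vanishes for small $K$ by Lemma 2. For $p=(1+2\varepsilon\cos n\theta)/2\pi$, we have
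$$F(p)=(1-K)\varepsilon^2+O(\varepsilon^3)\quad(n=1),\qquad F(p)=(1-Km)\varepsilon^2+O(\varepsilon^3)\quad(n=2).$$
Thus
$$K_c:=\max\{K:\mu(K,m)=0\}\le K_\#:=\min(1,1/m).$$
A nonuniform minimizer at some $K<K_c$ would have $F=0$ and positive entropy, so it would have $F<0$ at $K_c$. This is impossible, so $K_c$ is the critical strength. By the subsequence property, the transition is continuous exactly when there is no nonuniform minimizer at $K_c$.

**A criterion for a jump.** We use the following observation twice.

> (J) Suppose $(K_n,m_n)\to(K,m)$ with $0<K<1$, $K_nm_n\le1$ and $\mu(K_n,m_n)<0$. Then there is a nonuniform minimizer at $(K,m)$.

Indeed, Lemma 2 shows that the minimizers at $(K_n,m_n)$ satisfy $|\hat p_2|>1/K_n-1$. A subsequential limit then has $|\hat p_2|\ge1/K-1>0$.

Taking $m_n=m$ and $K_n\downarrow K_c$, we see that *the transition is discontinuous whenever $K_c<K_\#$.*

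**Part 1.** If $m\le\frac12$, Lemma 2 excludes nonuniform minimizers at $K=K_\#=1$.

**Part 2.** We test with the Poisson kernel $p=\frac1{2\pi}(1-\rho^2)/|1-\rho e^{i\theta}|^2$, the extremal density in the Lebedev–Milin inequality (compare [MR2]). It satisfies
$$\hat p_n=\rho^n\quad(n\ge0),\qquad \log(2\pi p)=\log(1-\rho^2)+2\sum_{n\ge1}\frac{\rho^n}n\cos n\theta .$$
At $K=1$, therefore,
$$F(p)=-\log(1-\rho^2)-\rho^2-m\rho^4=(\tfrac12-m)\rho^4+O(\rho^6).$$
So $\mu(1,m)<0$ for $m>\frac12$. For $\frac12<m\le1$, this gives $K_c<1=K_\#$.

**Parts 3–5.** Let $m\ge1$ and $K=K_\#=1/m$. Then
$$F(p)=\int p\log(2\pi p)-|\hat p_2|^2-\frac1m|\hat p_1|^2 .\tag{6}$$
Hence $e(m)=\mu(1/m,m)$ is continuous and nondecreasing. We have $e(1)<0$ by Part 2, and $e(2)=0$ by Lemma 2. Let $m_*\in(1,2]$ be the first zero of $e$.

For $1<m<m_*$, we have $e(m)<0$, so $K_c<K_\#$. This proves Part 3. For $m\ge m_*$, we have $e(m)=0$, so $K_c=1/m$.

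Apply (J) with $m_n\uparrow m_*$ and $K_n=1/m_n$. It gives a nonuniform minimizer at $(1/m_*,m_*)$, which proves Part 4. Lemma 2, applied to this minimizer, gives $m_*<2$.

Finally, let $m>m_*$. A nonuniform minimizer at $K=1/m$ would have $\hat p_1\ne0$ by Lemma 2. Then (6) would give $e(m_*)<e(m)=0$, a contradiction. This proves Part 5. ∎

## 4. A monotonicity lemma

For $a,b>0$, define
$$\sigma(a,b)=\frac{\langle\sin\theta\sin2\theta\rangle}a=\frac{r_1-r_3}{2a}.$$
Identity (4) becomes
$$\frac{2r_1}a+r_2=1+4b\sigma .\tag{7}$$

**Lemma 3.** *For all $a,b>0$,*
$$\sigma>0,\qquad\partial_a\sigma\le0,\qquad\partial_b\sigma\le0,\qquad c_{12}=\partial_br_1=\partial_ar_2>0 .$$

*Proof.* Put $t=\cos\theta$, so that $q_{a,b}\propto e^{at+2bt^2}$. The odd powers of $t$ integrate to zero. The integrals $M_n=\int t^{2n}\,d\theta$ satisfy
$$\frac{M_{n+1}}{M_n}=\frac{2n+1}{2n+2},$$
which increases with $n$. Let $\mathsf E$ denote expectation for the probability measure on pairs of integers $j,k\ge0$ with weights proportional to
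$$\frac{a^{2j}}{(2j)!}\,\frac{(2b)^k}{k!}\,M_{j+k}.$$
Write $n=j+k$. Expand $e^{at}e^{2bt^2}$ in powers of $t$, and use $\cos2\theta=2t^2-1$ and $\sin\theta\sin2\theta=2t-2t^3$. This gives
$$r_2=\mathsf E\,\frac{2M_{n+1}-M_n}{M_n}=\mathsf E\,\frac n{n+1},\qquad 
\sigma=\mathsf E\,\frac{2(M_{n+1}-M_{n+2})}{(2j+1)M_n}=\mathsf E\,\frac{g_n}{2j+1},$$
where
$$g_n=\frac{2n+1}{2(n+1)(n+2)}>0,\qquad g_n-g_{n+1}=\frac n{(n+1)(n+2)(n+3)}\ge0 .$$
Thus $\sigma>0$. Moreover, each of $r_2$ and $-\sigma$ has the form $\mathsf Ef$, where $f(j,k)$ is bounded, independent of $(a,b)$, strictly increasing in $j$ and nondecreasing in $k$.

It suffices to show that $\partial_a\mathsf Ef>0$ and $\partial_b\mathsf Ef\ge0$ for such $f$. This is a two-variable case of the FKG inequality [FKG], and we include its proof. Chebyshev's inequality says that nondecreasing functions $\varphi,\psi$ of one random variable $X$ have nonnegative covariance. The covariance is positive if both are strictly increasing and $X$ is not constant. Both statements hold because twice the covariance is the mean of $(\varphi(X)-\varphi(X'))(\psi(X)-\psi(X'))$, where $X'$ is an independent copy of $X$.

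Let $\mathsf E_j$ be expectation over $k$ conditional on $j$, and let $h(j)=\mathsf E_jf(j,\cdot)$. Passing from $j$ to $j+1$ reweights the law of $k$ by the increasing function $R(k)=M_{j+k+1}/M_{j+k}$. By Chebyshev's inequality,
$$h(j+1)=\frac{\mathsf E_j[R\,f(j+1,\cdot)]}{\mathsf E_jR}\ \ge\ \mathsf E_jf(j+1,\cdot)\ >\ h(j).$$
Differentiating the power series termwise and using Chebyshev's inequality again,
$$a\,\partial_a\mathsf Ef=2\operatorname{Cov}(j,f)=2\operatorname{Cov}(j,h(j))>0 .$$
Exchanging the roles of $j$ and $k$ gives $b\,\partial_b\mathsf Ef=\operatorname{Cov}(k,f)\ge0$. ∎

## 5. Proof of Theorem B

In Steps 1–3, let $K>1$ and $m>0$. In the variables $(a,b)$, the function $\Phi$ becomes
$$G(a,b)=\frac{a^2}{4K}+\frac{b^2}{4Km}-\log Z(a,b).$$
Its partial derivatives are $G_a=a/(2K)-r_1$ and $G_b=b/(2Km)-r_2$, so its critical points are the solutions of (1). By (7), for all $a,b>0$,
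$$\frac2a\,G_a+G_b=b\Big(\frac1{2Km}-4\sigma\Big)-\Big(1-\frac1K\Big).\tag{8}$$
This identity gives both uniqueness and nondegeneracy.

### Step 1. Existence and uniqueness

The function $G$ is even in $a$, and for $b\ge0$,
$$G_{aa}(0,b)=\frac1{2K}-\frac{1+r_2}2<0 .$$
So every minimizing pair in Lemma 1 has $a>0$. It then has $b>0$ by (1) and (3).

By (1) and (8), every solution with $a,b>0$ satisfies
$$4\sigma+\frac{1-1/K}b=\frac1{2Km},\qquad\qquad\frac{2r_1}a=\frac1K .\tag{9}$$
Apply Lemma 3 to the two left sides. The first is nonincreasing in $a$ and strictly decreasing in $b$. The second is strictly increasing in $b$ and, by (7), strictly decreasing in $a$.

Let $(a,b)$ and $(a',b')$ be positive solutions with $a\le a'$. The first equation forces $b'\le b$. The second then forces $(a,b)=(a',b')$. This proves (ii).

### Step 2. Two $2\times2$ matrices

At this solution, let
$$\Lambda=\operatorname{diag}(2K,2Km),\qquad\Sigma_c=(c_{ij})_{i,j=1,2},\qquad\Sigma_s=(\langle\sin i\theta\sin j\theta\rangle)_{i,j=1,2}.$$
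We claim that *$N_c=\Lambda^{-1}-\Sigma_c$ is positive definite, and $N_s=\Lambda^{-1}-\Sigma_s$ is positive semidefinite with a one-dimensional kernel.*

The off-diagonal entries are $-c_{12}$ and $-a\sigma$, and both are negative by Lemma 3. As in Perron–Frobenius theory, we test each matrix on one positive vector. For any symmetric $2\times2$ matrix $N$ and any $v_1,v_2>0$,
$$z^{\mathsf T}Nz=\frac{(Nv)_1}{v_1}z_1^2+\frac{(Nv)_2}{v_2}z_2^2-N_{12}v_1v_2\Big(\frac{z_1}{v_1}-\frac{z_2}{v_2}\Big)^2.\tag{10}$$

The matrix $N_c$ is the Hessian of $G$. Differentiate (8), and use $G_a=0$ and (9):
$$N_c\begin{pmatrix}2/a\\1\end{pmatrix}=\begin{pmatrix}-4b\,\partial_a\sigma\\[2pt](1-1/K)/b-4b\,\partial_b\sigma\end{pmatrix}.$$
By Lemma 3, the first entry is nonnegative and the second is positive. So $N_c$ is positive definite by (10).

For $N_s$, take $v=(a,2b)^{\mathsf T}$. Identities (4) and (5) say that $\Sigma_sv=(r_1,2r_2)^{\mathsf T}$, which equals $\Lambda^{-1}v$ by (1). Thus $N_sv=0$, and (10) proves the claim.

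### Step 3. The inequality (2)

Write $u\in L^2_0$ as $u=qf$. Then $\langle f\rangle=0$ and $\|u\|_{1/q}^2=\langle f^2\rangle$. Let $\phi_1,\dots,\phi_4$ be the centered functions
$$\sqrt{2K}\,(\cos\theta-r_1),\qquad\sqrt{2Km}\,(\cos2\theta-r_2),\qquad\sqrt{2K}\sin\theta,\qquad\sqrt{2Km}\sin2\theta .$$
Then
$$2D(u)=\langle f^2\rangle-\langle f\,Tf\rangle,\qquad Tf=\sum_{i=1}^4\langle f\phi_i\rangle\phi_i .$$

The nonzero eigenvalues of $T$, with multiplicity, are those of the positive definite Gram matrix $(\langle\phi_i\phi_j\rangle)$. Since $q$ is even, this matrix is block diagonal, with blocks
$$\Lambda^{1/2}\Sigma_c\Lambda^{1/2}=I-\Lambda^{1/2}N_c\Lambda^{1/2},\qquad\Lambda^{1/2}\Sigma_s\Lambda^{1/2}=I-\Lambda^{1/2}N_s\Lambda^{1/2}.$$
By Step 2, the sine block has $1$ as a simple eigenvalue, and the other three eigenvalues lie in $(0,1)$. The largest of these three is $\lambda$. Indeed, the two entries in the definition of $\lambda$ are the top eigenvalue of the cosine block and the trace of the sine block minus $1$.

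The function $f_0=q'/q=-a\sin\theta-2b\sin2\theta$ is odd and satisfies $\langle f_0\sin n\theta\rangle=-nr_n$. Hence $Tf_0=f_0$ by (1). Diagonalizing $T$ now gives
$$2D(u)\ge(1-\lambda)\min_s\langle(f-sf_0)^2\rangle,$$
with equality when $Tf=\lambda f$. This is (2), with its best constant.

### Step 4. The operator

Now let $K>0$ and $m\in\mathbb R$ be arbitrary, and let $q$ be any stationary density. With $V=2KW*q$, stationarity says that $(qe^{-V})'=\kappa e^{-V}$ for a constant $\kappa$. Integrating over $\mathbb T$ gives $\kappa=0$. So $q\propto e^V$ is smooth and positive, and
$$L_qu=\big(q\,(Au)'\big)',\qquad Au=\frac u{2q}-KW*u .$$
The primitive $U=q(Au)'$ satisfies $\int U/q=0$. Therefore, for $u\in H^1_0$ and $w\in L^2_0$,
$$(-L_qu,w)_{-1}=\int w\,Au=D(u,w),\tag{11}$$
where $D(\cdot,\cdot)$ is the symmetric bilinear form of $D$.

We use the following standard facts [RS, Theorems VIII.15 and XIII.64]. A densely defined, closed, lower bounded symmetric form on a Hilbert space is represented by a self-adjoint operator. Its domain consists of those $u$ in the form domain for which $D(u,\cdot)$ is bounded in the Hilbert norm. Its resolvent is compact if the form domain embeds compactly.

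Since $W$ is a trigonometric polynomial, $|\int u\,W*u|\le\mathrm{const}\cdot\|u\|_{-1}^2$. So for large $M$, the form $D(u)+M\|u\|_{-1}^2$ is equivalent to $\|u\|_{L^2}^2$ on $L^2_0$. This space is dense and compactly embedded in $H^{-1}_{1/q}$, so the facts above apply to $D$.

The functional $w\mapsto\int w\,Au$ is bounded in $\|\cdot\|_{-1}$ exactly when $Au\in H^1$, that is, when $u\in H^1$. By (11), the operator representing $D$ is $-L_q$ with domain $H^1_0$. This proves (i).

Finally, let $K>1$ and $m>0$, and take $q$ as in (ii). We have $Aq'=0$, so $L_qq'=0$. If $u\in H^1_0$ is orthogonal to $q'$ in $H^{-1}_{1/q}$, then (2) and (11) give
$$\|u\|_{-1}^2=\min_s\|u-sq'\|_{-1}^2\le C^2\min_s\|u-sq'\|_{1/q}^2\le\frac{C^2}{C_1}\,(-L_qu,u)_{-1}.$$
So $0$ is a simple eigenvalue of $L_q$, and the rest of the spectrum lies in $(-\infty,-C_1/C^2]$. This completes the proof of (iii). ∎

**Remark.** The test vector $(2/a,1)$ in Step 2 was suggested by the Bessel inequalities of [LV] quoted in [MR1, Lemma 2.1], which can be read as bounds on $\Sigma_c(2/a,1)^{\mathsf T}$. Identity (8) evaluates this product exactly, and Lemma 3 gives the sign of each term. This is why no condition on $m$ is needed.
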